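\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\theenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{thm1}{Theorem}[section]
\newtheorem{lem1}[thm1]{Lemma}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ques1}[thm1]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ok}{\mathcal O_K}
\newcommand{\ob}{\breve{\mathcal O}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
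\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\bbra}[1]{[\![#1]\!]}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HO}{HO}

\title{Hecke orbits on Harris--Taylor Shimura varieties\\ are $p$-adically nowhere dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Z$ be a subvariety of positive codimension in a Shimura variety over $\Cp$. A conjecture recorded by Fu predicts that the union of all Hecke translates of $Z$ is nowhere dense for the $p$-adic topology. We prove it for the unitary Shimura varieties of signature $(n-1,1)$ of Harris and Taylor, at the places where the local group is $\GL_n(K)$, for all $n$, all levels and all $Z$. The Hecke correspondences at $p$ are included and all $n$ Newton strata are treated. The proof follows a sequence of points towards the boundary of their residue discs, and uses the Fargues--Fontaine curve to bound from below the rational rank of the limiting valuation at each of its scales.
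\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a prime number $p$ and let $\Sh$ be a Shimura variety of sufficiently small level, attached to a reductive group $G$ over $\Q$ and viewed over $\Cp$ through an embedding of its reflex field. If $Z\subseteq \Sh$ is a closed subvariety, its Hecke orbit $\HO(Z)\subseteq \Sh(\Cp)$ is the union of the images of $Z(\Cp)$ under the Hecke correspondences attached to all the elements of $G(\mathbb A_f)$. Over the complex numbers the Hecke orbit of a single point is already dense. Over $\Cp$ one expects the opposite, even for a divisor.

\begin{ques1}\label{ques}
Assume $\dim Z<\dim \Sh$. Is $\HO(Z)$ nowhere dense in $\Sh(\Cp)$ for the $p$-adic topology?
\end{ques1}

That the answer is yes when $\Sh$ is of Hodge type is a folklore conjecture, written down by Fu in \cite[Conj.~1.3]{Fu1}. For the Torelli locus it would be a local strengthening of the existence of abelian varieties over $\ov\Q$ which are isogenous to no Jacobian (\cite{CO}, \cite{Tsi}, \cite{ST}). By Baire's theorem $\HO(Z)$ has empty interior, so the whole difficulty is to control its closure.

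Let us recall what is known. In the proper case with good reduction, the theorem of Maulik and Poonen on N\'eron--Severi jumping loci \cite{MP} applies to points, and to subvarieties along which the abelian varieties have extra endomorphisms (see the discussion in \cite{Fu1}, \cite{Fu2}). The $p$-adic distribution of Hecke orbits is studied in \cite{HMR} for the modular curve, and that of special loci in \cite{Tow} for a product of two modular curves. For arbitrary $Z$, Fu recently answered Question \ref{ques} for the projective unitary Shimura varieties which are uniformized by products of Drinfeld spaces \cite{Fu2}. These come from a division algebra of degree $n$ with invariant $1/n$ at the relevant $p$-adic places. The argument there rests on two facts: all the periods of $Z$ come from one quasi-compact space, and the $p$-adic group acts properly on the period domain. The first fact cannot be dispensed with in that argument, since the image of an open disc can have a dense orbit \cite{Fu3}.

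In this work we consider the places where the division algebra is \emph{split}. We use the setting of \cite[\S~I.7, \S~III.4]{HT}. Thus $F$ is the compositum of a totally real field and of an imaginary quadratic field in which $p$ splits, $B$ is a central division algebra of dimension $n^2$ over $F$ with an involution of the second kind, and $G$ is a group of unitary similitudes with signature $(n-1,1)$ at one real place and definite at the others. Then $\Sh$ is projective of dimension $n-1$. We fix an embedding $F\hookrightarrow\Cp$ and let $K$ be the closure of $F$ in $\Cp$. The following is our main result.

\begin{thm1}\label{main}
Assume $B\otimes_FK\cong \mathrm M_n(K)$. Then for every closed subvariety $Z\subseteq \Sh$ over $\Cp$ with $\dim Z<n-1$, the Hecke orbit $\HO(Z)$ is nowhere dense in $\Sh(\Cp)$.
\end{thm1}

There is no assumption on $K$ or on the level at $p$. For given $F$ and $B$, the hypothesis holds for all the embeddings and all but finitely many of the primes $p$ which split in the quadratic field. We do not answer Question \ref{ques} for a general Shimura variety of Hodge type, see Remark \ref{rem:limits}.

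Here the special fibre has $n$ Newton strata, an isogeny class may meet infinitely many residue discs of $Z$, and the Hecke correspondences at $p$ push points towards the boundary of these discs. So there is no quasi-compact space to which one could restrict. We deduce Theorem \ref{main} from a statement about $p$-divisible groups. Let $K$ now be any finite extension of $\Qp$ in $C:=\Cp$, let $k$ be the residue field of $C$, and let $\ob\subseteq \cO_C$ be the completed maximal unramified extension of $\ok$. Let $\cS$ be a smooth scheme of finite type over $\ob$ of relative dimension $n-1$, and $\cG$ a Barsotti--Tate $\ok$-module over $\cS$ of dimension $1$ and height $n$ (with $\ok$ acting on the Lie algebra through the structure map). We say that $\cG$ is \emph{versal} if the completed local ring of $\cS$ at every $\xi\in\cS(k)$ is the universal deformation ring of $\cG_\xi$. A point $x\in\cS(\cO_C)$ becomes constant modulo any $\varpi\in\m_C$ of small enough valuation. We write $x\approx z$ if there is an $\ok$-linear isogeny $\cG_x\to\cG_z$ which, modulo some such $\varpi$, comes by base change from an isogeny over $k$.

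\begin{thm1}\label{mainlocal}
Assume that $\cG$ is versal and let $Z\subseteq \cS_C$ be a closed subvariety with $\dim Z<n-1$. Then
\[\{x\in\cS(\cO_C)\ :\ x\approx z\text{ for some }z\in Z(C)\cap\cS(\cO_C)\}\]
is nowhere dense in $\cS(\cO_C)$.
\end{thm1}

We argue by contradiction. If this set is dense in a ball, it contains a sequence $(x_i)$ which converges to a Gauss point whose value group has rational rank $n$, the largest possible. We choose $z_i\in Z(C)$ with $x_i\approx z_i$. The proof then has three main steps.

The first step (\S~\ref{sec:reduction}) gets rid of the infinitely many residue discs. We trivialize the special fibres of the $\cG_{z_i}$ all at once, over the absolute integral closure $A$ of an open subset of their Zariski closure. An equation of $Z$ then becomes \emph{one} nonzero power series $\Phi$ in Drinfeld's coordinates, whose coefficients behave like constants along the sequence. From then on the prime-to-$p$ Hecke correspondences play no role.

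The second step (\S~\ref{sec:scale}) is the heart of the proof. The valuations of the coordinates of $z_i$ may tend to $0$, at several incomparable speeds. Each speed, or scale, gives a limit valued field of characteristic $p$, and a varying power of Frobenius identifies it with the tilt of the field where the limit of the $x_i$ lives. We show that the isogenies $x_i\approx z_i$ leave a trace at each scale, in the form of a map $\cO(1/N)\to\cO(1/N')$ of vector bundles on the Fargues--Fontaine curve. Such a map is determined by its kernel up to a constant. This rigidity implies that the coordinates which belong to a given scale generate a field of maximal rational rank (Proposition \ref{key}).

The third step (\S~\ref{sec:proof}) goes through the scales one by one and concludes that $\Phi(z_i)\neq0$ for almost all $i$, which is absurd. The last scale has characteristic $0$ and needs an additional argument, because Hecke correspondences can also make some coordinates $p$-adically very small.

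\section{Reducing to a single power series}\label{sec:reduction}

We show that Theorem \ref{mainlocal} follows from a non-vanishing statement for one power series along a sequence of points (Theorem \ref{nonvanishing}).

We fix a uniformizer $\pi$ of $K$, denote by $\Fq$ the residue field of $K$, and normalize the valuation $v$ on $C$ by $v(\pi)=1$. We let $C^\flat$ be the tilt of $C$ (\cite{Sch}), with $v(w):=v(w^\sharp)$.

\subsection{The deformation space and the vector space \texorpdfstring{$W_x$}{Wx}}\label{sec:def}

We recall Drinfeld's coordinates and explain what an isogeny preserves.

For $1\le h\le n$ let $\Sigma$ be the formal $\ok$-module over $\Fq$ of height $h$ with $[\pi](X)=X^{q^h}$ (see \cite{GH}), and let $D:=\End_{\ok}(\Sigma_k)[1/\pi]$. Every Barsotti--Tate $\ok$-module of dimension $1$ and height $n$ over $k$ is isomorphic to $\Sigma\times(K/\ok)^{n-h}$ for a unique $h$. By \cite[Prop.~4.2, Prop.~4.5]{Dri} the universal deformation ring of the latter is
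\[R=\ob\bbra{\un u,\un P}:=\ob\bbra{u_1,\dots,u_{h-1},P_1,\dots,P_{n-h}}.\]
Here $\ob\bbra{\un u}$ carries the universal deformation of $\Sigma$, and the $P_j$ are the points of this formal module which describe the extension by $(K/\ok)^{n-h}$. Setting $u_0:=\pi$, we choose the $u_j$ so that
\begin{equation}\label{eq:u}
[\pi](X)\equiv u_jX^{q^j}\mod (u_0,\dots,u_{j-1},X^{q^j+1})\qquad(0\le j\le h-1).
\end{equation}

The universal cover $\wt\Sigma:=\varprojlim_{\pi}\Sigma(\cO_C/\pi)$ is the set $\m_{C^\flat}$ endowed with the $K$-vector space structure given by $\Sigma$. In particular $v(\pi^m w)=q^{hm}v(w)$ for $m\in\Z$, and the balls $\{v\ge y\}$ are $\ok$-submodules. The group $D^\times$ acts on $\wt\Sigma$ by power series over $k$ in $p$-power roots of the variable. Sums of elements of $\wt\Sigma$ are always taken for the group law.

Let $x=(\un u,\un P)\in\m_C^{n-1}$ be a point of $R$, with Barsotti--Tate module $\cG_x$ and formal part $\Sigma_x$. The universal cover of a $p$-divisible group over $\cO_C$ only depends on its reduction modulo any nonzero $\varpi\in\m_C$ (\cite[\S~3.1]{SW}). This gives a surjective $\ok$-linear map
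\begin{equation}\label{eq:e}
e_x:\wt\Sigma\longrightarrow\Sigma_x(\cO_C),\qquad e_x(w)=\lim_{m\to\infty}[\pi^m]_{\Sigma_x}\big((\pi^{-m}w)^\sharp\big),
\end{equation}
which satisfies
\begin{equation}\label{eq:econg}
e_x(w)\equiv w^\sharp \mod (\pi,u_1,\dots,u_{h-1})\cO_C.
\end{equation}
Its kernel $T_x$ is the Tate module of $\Sigma_x$, free of rank $h$ over $\ok$. Likewise the universal cover of $\cG_x$ is $\wt\Sigma\times K^{n-h}$, and (for a suitable choice of the sign of the $P_j$) the Tate module of $\cG_x$ is
\begin{equation}\label{eq:tate}
\Big\{(w,(a_j))\in\wt\Sigma\times\ok^{n-h}\ :\ e_x(w)=\sum_j[a_j](P_j)\Big\}.
\end{equation}
We define $W_x\subseteq\wt\Sigma$ as the $K$-span of $T_x$ and of lifts of $P_1,\dots,P_{n-h}$ under $e_x$. The relation $\approx$ makes sense for points of $R$.

\begin{lem}\label{isog}
If $x\approx z$ then $W_z=d\,W_x$ for some $d\in D^\times$.
\end{lem}
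\begin{proof}
An isogeny $\cG_x\to\cG_z$ induces an isomorphism on universal covers, which can be computed modulo $\varpi$. By assumption it comes from an isogeny of $\Sigma\times(K/\ok)^{n-h}$ over $k$, so it is of the form $(d,d')\in D^\times\times\GL_{n-h}(K)$. It identifies the two rational Tate modules, and by (\ref{eq:tate}) their projections to $\wt\Sigma$ are $W_x$ and $W_z$.
\end{proof}

\subsection{Sequences and the fields \texorpdfstring{$C_\nu$}{C nu}}\label{sec:seq}

We set up the language in which we take limits.

We fix a non-principal ultrafilter on the set of indices $i\ge0$. All limits are taken along it, and an assertion about sequences means that it holds for almost all $i$, i.e.,~for a set of indices in the ultrafilter. We usually drop $i$ from the notation, and say that an object is \emph{fixed} if it does not depend on $i$. For sequences of real numbers with $b>0$ we write $a=O(b)$ if $\lim |a|/b<\infty$, $a=o(b)$ if $\lim a/b=0$, and $a\asymp b$ if $0<\lim a/b<\infty$. For sequences of integers we write $L\sim L'$ if $L'-L$ is bounded (hence constant) and $L\ll L'$ if $\lim(L'-L)=+\infty$. Exactly one of $L\ll L'$, $L\sim L'$, $L'\ll L$ holds.

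If $\nu$ is a sequence of positive real numbers we set
\[C_\nu:=\{\text{sequences }a\text{ in }C:\lim v(a)/\nu>-\infty\}\,/\,\{a:\lim v(a)/\nu=+\infty\}.\]
This metric ultraproduct is a complete algebraically closed field for the real valuation $\lim v(a)/\nu$. Up to scaling the valuation, it only depends on $\nu$ up to $\asymp$. It has characteristic $p$ if $\nu=o(1)$. We put $\wh C:=C_1$, which contains $C$, and we define $\wh C^\flat$ in the same way from $C^\flat$. The class in $\wh C$ or $\wh C^\flat$ of a bounded sequence $a$ is denoted by $\ov a$. The tilt of a complete perfect field of characteristic $p$ is by convention the field itself.

\begin{lem}\label{tilt}
Let $\nu$ be a sequence in $q^\Z$ with $\nu=O(1)$. For any small enough fixed $c>0$, the map $w\mapsto(w^\nu)^\sharp$ induces an isomorphism of $\Fq$-algebras
\[\cO_{\wh C^\flat}/\{v\ge c\}\ \cong\ \cO_{C_\nu}/\{v\ge c\}.\]
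In particular it identifies $\wh C^\flat$ with the tilt of $C_\nu$.
\end{lem}
\begin{proof}
The map $w\mapsto w^\nu$ is an $\Fq$-linear automorphism of $C^\flat$ which multiplies valuations by $\nu$. The map $\sharp$ is multiplicative and preserves valuations, we have $v((w+w')^\sharp-w^\sharp-w'^\sharp)\ge 1+\min(v(w),v(w'))$ for the field addition, and every $a\in C$ is congruent to some $w^\sharp$ modulo $\pi a\cO_C$. This gives the first statement for $c<\lim 1/\nu$. The second follows by taking the inverse limit along Frobenius.
\end{proof}

For a field $E$ with a real valuation we write $\rk E:=\dim_\Q (v(E^\times)\otimes\Q)$. This rank is unchanged by algebraic extensions, completion and tilting, and it grows by at most $1$ when one adjoins one element. If $S$ is a subset of a complete algebraically closed field, $\gen S$ is the smallest complete algebraically closed subfield containing $S$.

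Let $s_1,\dots,s_n$ be sequences in $\wt\Sigma$ with $v(s_j)\ge\varepsilon$ for a fixed $\varepsilon>0$. If the $a_j$ are bounded sequences in $K$ (or in $D$), they converge to some $\ov a_j$ in $K$ (or in $D$) by compactness. Since $v(\pi^ms_j)\ge q^{hm}\varepsilon$, we have
\begin{equation}\label{eq:linear}
\ov{\textstyle\sum_ja_js_j}=\sum_j\ov a_j\,\ov s_j\quad\text{in the $K$-vector space }\m_{\wh C^\flat}.
\end{equation}

\begin{definit}\label{generic}
A sequence $z$ of points of $R$ is \emph{generic} if $W_z$ has a $K$-basis $s_1,\dots,s_n$ such that $v(s_j)\ge\varepsilon$ for a fixed $\varepsilon>0$ and $\rk\gen{\ov s_1,\dots,\ov s_n}=n$.
\end{definit}

\begin{lem}\label{genisog}
If $x$ is a generic sequence and $x\approx z$, then $z$ is generic.
\end{lem}
\begin{proof}
Let $d$ be as in Lemma \ref{isog}. As $D^\times/\pi^\Z$ is compact, we can assume that $d$ stays in a fixed compact subset of $D^\times$. If $(s_j)$ is a basis of $W_x$ as in Definition \ref{generic}, then $(ds_j)$ is a basis of $W_z$ with limit $(\ov d\,\ov s_j)$. Both $\ov d$ and its inverse act by power series over $k$ in $p$-power roots of the variable, so $\gen{\ov d\,\ov s_1,\dots,\ov d\,\ov s_n}=\gen{\ov s_1,\dots,\ov s_n}$.
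\end{proof}

\subsection{The existence of generic sequences}\label{sec:exist}

We prove that a somewhere dense set of points of $R$ contains a generic sequence.

Let $R_\infty$ be the $(\pi,\un u)$-adic completion of the union over $m$ of the rings classifying Drinfeld structures of level $\pi^m$ on the universal deformation of $\Sigma$. A point $x$ together with a basis $s_1,\dots,s_h$ of $T_x$ defines a continuous map $R_\infty\to\cO_C$. We need the following consequence of Weinstein's description of $R_\infty$ by the determinant equation (\cite[\S~2.7]{Wei}, see also \cite[Thm.~6.4.1]{SW}).

\begin{thm}[Weinstein]\label{weinstein}\
\begin{enumerate}
\item There is a fixed element $\delta$ of the completed perfection of $k\bbra{X_1,\dots,X_h}$ such that $\delta(s_1,\dots,s_h)\in\m_{C^\flat}$ is always a generator of the Tate module of a fixed Lubin--Tate $\ok$-module of height $1$.
\item The ring $R_\infty$ is topologically generated by the ring of integers of the completed maximal abelian extension of $K$ and by elements whose values at $(x,s_1,\dots,s_h)$ are the $(s_j^{1/q^m})^\sharp$, for $1\le j\le h$ and $m\ge0$.
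\end{enumerate}
\end{thm}

\begin{prop}\label{existence}
A subset of $\m_C^{n-1}$ whose closure has nonempty interior contains a generic sequence.
\end{prop}
\begin{proof}
The subset is dense in a ball $\{v(x_j-c_j)>r\ \forall j\}$ with $c_j\in\m_C$ and $r\ge1$. Choose real numbers $r_j>r$ such that $1,r_1,\dots,r_{n-1}$ are linearly independent over $\Q$. For rational $\rho_j>r$ the set $\{v(x_j-c_j)=\rho_j\ \forall j\}$ is open and nonempty, so our subset contains a sequence $x$ with $\lim v(x_j-c_j)=r_j$. Then $\rk C(\ov x)=n$.

There is a fixed $\varepsilon\in(0,1]$ such that all the coordinates of $x$ have valuation $\ge\varepsilon$. Let $s_1,\dots,s_h$ be a basis of $T_x$ and let $s_{h+j}$ be a lift of $P_j$. By (\ref{eq:econg}) we have $v(s_j)\ge\varepsilon$ for all $j$. Put $H:=\gen{\ov s_1,\dots,\ov s_n}\subseteq\wh C^\flat$. The generators of the Tate module in Theorem \ref{weinstein}(i) form a compact set, so $t:=\delta(\ov s_1,\dots,\ov s_h)\in H$ is one of them. By the theory of the field of norms $C^\flat=\gen t$, hence $C^\flat\subseteq H$. By the tilting equivalence over $C$, the field $H$ is the tilt of a complete subfield $H^\sharp$ of $\wh C$ containing $C$.

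We claim that the coordinates of $\ov x$ lie in $H^\sharp$. By Theorem \ref{weinstein}(ii), each $u_j$ is a $(\pi,\un u)$-adic limit of fixed polynomials in the $(s_l^{1/q^m})^\sharp$, and the convergence is uniform along the sequence because $v(u_l)\ge\varepsilon$. The value of a coefficient of such a polynomial stays in one Galois orbit, which is a compact subset of $C$. Hence $\ov u_j\in H^\sharp$. The limit (\ref{eq:e}) is uniform for the same reason, so $\ov P_j\in H^\sharp$ too. This proves the claim, and therefore $\rk H=\rk H^\sharp\ge n$.

Since $H$ is generated by $n$ elements we get $\rk H=n$. Finally the $s_j$ are linearly independent. Otherwise a relation with coprime coefficients in $\ok$ would pass to the limit by (\ref{eq:linear}), and $H$ would be generated by $n-1$ elements.
\end{proof}

\subsection{The equation of \texorpdfstring{$Z$}{Z} along a sequence}\label{sec:equation}

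We expand an equation of $Z$ in all the relevant residue discs simultaneously.

By a \emph{coefficient ring} we mean a perfect integral domain $A$ over $k$, together with a sequence of $k$-algebra maps $\xi:A\to k$ such that $\xi(a)\ne0$ for every fixed nonzero $a\in A$. We let $\ob(A)$ be the ring of $\ok$-Witt vectors of $A$, which is flat and $\pi$-adically complete over $\ob$ with $\ob(A)/\pi=A$. The maps $\xi$ lift to $\ob(A)\to\ob$. For a finite set of variables $\un X$ we write
\[\mathcal A(\un X):=\ob(A)\bbra{\un X}\otimes_{\ob}\cO_C,\]
where the tensor product is not completed. If $\Phi\in\mathcal A(\un X)$ and $z$ is a sequence of values in $\m_C$ for the variables, applying $\xi$ and evaluating at $z$ gives a sequence $\Phi(z)$ in $\cO_C$.

Since $\ob$ is a complete discrete valuation ring, the saturation of a finitely generated $\ob$-submodule of $\ob(A)\bbra{\un X}$ is finitely generated. Hence any element of $\mathcal A(\un X)$ can be written as a finite sum
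\begin{equation}\label{eq:orth}
\sum_lc_l\Phi_l\quad\text{with $c_l\in\cO_C$ and the $\Phi_l \bmod\pi$ linearly independent over $k$.}
\end{equation}
So a nonzero element of $\mathcal A(\un X)$ is a nonzero scalar times an element whose image in $\mathcal A(\un X)/\m_C=A\bbra{\un X}$ is nonzero. In particular $\mathcal A(\un X)$ is an integral domain.

\begin{thm}\label{nonvanishing}
Let $A$ be a coefficient ring, $z$ a generic sequence of points of $R$, and $\Phi$ a fixed nonzero element of $\mathcal A(\un u,\un P)$. Then $\Phi(z)\ne0$.
\end{thm}

We prove Theorem \ref{nonvanishing} in \S\S~\ref{sec:scale}, \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{mainlocal} assuming Theorem \ref{nonvanishing}]
Suppose that the set in the statement is somewhere dense. Then it is somewhere dense in one residue disc, which by versality is the set of points of $R$ for some $h$. By Proposition \ref{existence} there is a generic sequence $x$ in this disc and a sequence $z$ in $Z(C)\cap\cS(\cO_C)$ with $x\approx z$. Let $\xi$ be the sequence of reductions of $z$ in $\cS(k)$. The formal part of $\cG_\xi$ has height $h$.

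\textbf{Step 1.} We construct $A$. The sequence $\xi$ lies in a fixed affine open $\Spec S\subseteq\cS$ which has \'etale coordinates $f_1,\dots,f_{n-1}$. The elements of $S$ which vanish at $\xi$ form a prime ideal $\mathfrak p$, and since $\mathfrak p$ is finitely generated, $\xi$ lies in $\Spec S/\mathfrak p$. The locus where the formal part of $\cG$ has height $h$ is locally closed and contains $\xi$, so it contains a dense affine open $\Spec A_0$ of $\Spec S/\mathfrak p$, and $\xi$ lies in $\Spec A_0$. Let $A$ be the integral closure of $A_0$ in an algebraic closure of its fraction field, and extend each $\xi$ arbitrarily to $A\to k$. A nonzero element of $A$ divides a nonzero element of $A_0$, so $A$ is a coefficient ring.

\textbf{Step 2.} We have $\cG_A\cong(\Sigma\times(K/\ok)^{n-h})_A$. Indeed, $\cG_{A_0}$ has a connected-\'etale sequence because $h$ is constant, and it splits over the perfect ring $A$. Its two terms become constant over an ind-finite \'etale cover of $A_0$ (this is the construction of the Igusa towers, see \cite[\S~II.1, Ch.~IV]{HT}), and such a cover maps to $A$.

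\textbf{Step 3.} By smoothness we can lift $S\to A$ to $S\to\ob(A)$, and then deform this map to $S\to\ob(A)\bbra{X_1,\dots,X_{n-1}}$ by adding $X_j$ to the image of $f_j$. The pullback of $\cG$ is a deformation of the constant group of Step 2. It is classified by a continuous map $R\to\ob(A)\bbra{\un X}$, because $\Spf R$ is the completion of a Rapoport--Zink space at its base point (\cite[Thm.~3.25]{RZ}). We extend it to a continuous $\ob(A)$-linear map
\[\ob(A)\bbra{\un u,\un P}\longrightarrow\ob(A)\bbra{\un X}.\]
By versality it becomes an isomorphism after specialization at any $k$-point of $A$. All the maximal ideals of $A$ have residue field $k$, so its Jacobian is a unit and it is an isomorphism.

Now choose $\Phi\in S\otimes_{\ob}\cO_C$ which vanishes on $Z$ and on no irreducible component of $\Spec S_C$. Then $\Phi$ vanishes identically on no residue disc, so its image in $\mathcal A(\un u,\un P)$ is nonzero. The isomorphism of Step 2, specialized at $\xi$, makes $z$ a sequence of points of $R$, and $\Phi(z)=0$ by construction. But $z$ is generic by Lemma \ref{genisog}. This contradicts Theorem \ref{nonvanishing}.
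\end{proof}

\section{One scale at a time via perfectoids}\label{sec:scale}

We fix a generic sequence $z$ and write $W$, $T$, $e$ for $W_z$, $T_z$, $e_z$. We attach to each scale a formal group, and we bound from below the rank of any field over which this group and some of its points are defined.

\subsection{The valuation of \texorpdfstring{$e(w)$}{e(w)}}\label{sec:val}

We show that the order of magnitude of $v(e(w))$ can be read off from linear algebra in $W$.

Let $s_1,\dots,s_n$ be as in Definition \ref{generic} and put $W_0:=\bigoplus_j\ok s_j$. The \emph{level} of a nonzero $w\in W$ is the largest integer $\ell(w)$ such that $w\in\pi^{\ell(w)}W_0$. For $w\notin T$ we also set $\ell_T(w):=\max_{\tau\in T}\ell(w-\tau)$. We let $\ov W$ be the $K$-span of the $\ov s_j$ in $\m_{\wh C^\flat}$.

\begin{lem}\label{basic}\
\begin{enumerate}
\item We have $\dim_K\ov W=n$. If $w_1,\dots,w_b\in\ov W$ are linearly independent over $K$, then $\rk\gen{w_1,\dots,w_b}=b$.
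\item For any sequence $w$ in $W\setminus\{0\}$ we have $v(w)\asymp q^{h\ell(w)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A linear combination of elements of $\m_{\wh C^\flat}$ lies in the complete algebraically closed field that they generate. So any spanning family of $\ov W$ generates the field $\gen{\ov s_1,\dots,\ov s_n}$, which has rank $n$. This forces $\dim_K\ov W=n$. The second assertion follows by completing $w_1,\dots,w_b$ to a basis.

(ii) We can assume $\ell(w)=0$. Then $v(w)\ge\varepsilon$, and $\ov w\ne0$ by (i) and (\ref{eq:linear}).
\end{proof}

By the theory of elementary divisors we can choose an $\ok$-basis $\sigma_1,\dots,\sigma_n$ of $W_0$ and integers $\lambda_1,\dots,\lambda_h$ such that
\begin{equation}\label{eq:T}
T=\bigoplus_{a=1}^h\ok\,\pi^{\lambda_a}\sigma_a.
\end{equation}
The $\ov\sigma_a$ form a basis of $\ov W$. We put $\lambda:=\max_a\lambda_a$.

We use the valuation function of a power series as in \cite{Lub}. Write $[\pi]_{\Sigma_z}(X)=\sum_{j\ge1}a_jX^j$ and define $\phi(r):=\min_j(v(a_j)+jr)$ for $r>0$. This function is continuous and strictly increasing, and for $r\in\Q$ the series $[\pi]_{\Sigma_z}$ maps the ball $\{v\ge r\}$ onto $\{v\ge\phi(r)\}$. Since $a_1=\pi$ and $a_{q^h}$ is a unit, we have
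\begin{equation}\label{eq:phi}
\min(2r,r+1)\le\phi(r)\le\min(q^hr,r+1).
\end{equation}
Moreover $\phi(r)=q^hr$ for $r\le r_0:=q^{-h}\min(1,v(u_1),\dots,v(u_{h-1}))$. Therefore, denoting by $\phi^m$ the $m$-th iterate, the number
\[\psi(y):=\phi^m(q^{-hm}y)\]
does not depend on $m\ge0$ provided $q^{-hm}y\le r_0$. It satisfies $\psi(q^hy)=\phi(\psi(y))$. (Up to normalization this is the Herbrand function of the Lubin--Tate tower, compare \cite{FGL}.) For a sequence of integers $L$ we define the \emph{scale} of $L$ as
\[\theta(L):=\psi(q^{hL}).\]

\begin{lem}\label{scales}\
\begin{enumerate}
\item If $L\sim L'$ then $\theta(L)\asymp\theta(L')$.
\item For any sequence $w$ in $W\setminus T$ we have $v(e(w))\asymp\theta(\ell_T(w))$.
\item We have $\theta(\lambda)\asymp1$. If $L\ll L'$ and $\theta(L')=O(1)$, then $\theta(L)=o(\theta(L'))$.
\item For any fixed $M>0$ there is a fixed $c\ge0$ such that $v(e(w))\ge M$ for all $w\in\pi^{\lambda+c}W_0$.
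\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $\theta(L+1)=\phi(\theta(L))$ and (\ref{eq:phi}).

By (\ref{eq:econg}) and the surjectivity of $e$, the image of $\{v\ge y\}$ under $e$ is $\{v\ge y\}$ for rational $y\le r_0$. Multiplying by powers of $\pi$, we see that it is $\{v\ge\psi(y)\}$ for all rational $y>0$. Hence
\begin{equation}\label{eq:ve}
v(e(w))=\psi\big(\max_{\tau\in T}v(w-\tau)\big).
\end{equation}
Together with (i) and Lemma \ref{basic}(ii), this gives (ii).

The $q^h-1$ nonzero $\pi$-torsion points of $\Sigma_z$ have valuations which add up to $1$, and by (ii) the largest of them is $\asymp\theta(\lambda)$. So $\theta(\lambda)\asymp1$. If $\theta(L')\le M$, then by (\ref{eq:phi}) each step from $L$ to $L'$ multiplies $\theta$ by at least $\min(2,1+1/M)$. This proves (iii).

For $w\in\pi^{\lambda+c}W_0$ we have $v(e(w))\ge\psi(\varepsilon q^{h(\lambda+c)})\ge\theta(\lambda+c-c_0)$, where $c_0$ is a fixed integer with $q^{-hc_0}\le\varepsilon$. Now (iv) follows from $\theta(\lambda)\asymp1$ and the lower bound in (\ref{eq:phi}).
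\end{proof}

\subsection{The formal group \texorpdfstring{$\Sigma_L$}{Sigma L} and the morphism \texorpdfstring{$\Sigma\to\Sigma_L$}{Sigma to Sigma L}}\label{sec:hom}

We show that the restriction of $e$ to vectors of a given level is described in the limit by a homomorphism of formal groups.

In the rest of \S~\ref{sec:scale}, $L$ is a sequence of integers such that $L\ll\lambda$ or $L\sim\lambda$, so that $\theta(L)=O(1)$. We let $C(L):=C_{\theta(L)}$, and we denote by $\Sigma_L$ the formal $\ok$-module over $\cO_{C(L)}$ whose coefficients are the classes of those of $\Sigma_z$. We set
\[V_L:=\bigoplus_{a\le h,\ \lambda_a\ll L}K\,\ov\sigma_a\ \subseteq\ \ov W,\qquad h_L:=h-\dim_KV_L\ \ge1.\]

\begin{lem}\label{height}
The special fibre of $\Sigma_L$ has height $h_L$ as a formal $\ok$-module. In particular $u_0,\dots,u_{h_L-1}$ map to the maximal ideal of $\cO_{C(L)}$.
\end{lem}
\begin{proof}
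By Weierstrass preparation, we have to count the $\pi$-torsion points of $\Sigma_z$ whose valuation is not $o(\theta(L))$. The torsion points are the $e(\sum_ac_a\pi^{\lambda_a-1}\sigma_a)$, with the $c_a$ running through the multiplicative representatives of $\Fq$. By Lemma \ref{scales}, such a point has valuation $o(\theta(L))$ if and only if $c_a\ne0$ for some $a$ with $\lambda_a\ll L$. So the count is $q^{h_L}$. The last assertion follows from (\ref{eq:u}).
\end{proof}

\begin{prop}\label{hom}
There are a sequence $\nu\asymp\theta(L)$ in $q^\Z$, a nonzero $\varpi$ in the maximal ideal of $\cO_{C(L)}$ and a homomorphism of formal groups $f:\Sigma\to\Sigma_L$ over $\cO_{C(L)}/\varpi$ with the following property. Identify $\cO_{C(L)}/\varpi$ with a quotient of $\cO_{\wh C^\flat}$ by Lemma \ref{tilt}. Then for every sequence $w$ in $W_0$ and every fixed $m\ge0$ we have
\begin{equation}\label{eq:hom}
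f(p^{-m}\,\ov w)=e(p^{-m}\pi^Lw)\quad\text{in }\cO_{C(L)}/\varpi.
\end{equation}
\end{prop}
\begin{proof}
Write $\theta:=\theta(L)$. Choose a sequence of integers $M\ge0$ such that $r:=q^{h(L-M)}$ satisfies $r\le\min(r_0,\theta/2)$, and let
\[g(X):=[\pi^M]_{\Sigma_z}(X)=\sum_{j\ge1}c_jX^j.\]
We have $\theta=\phi^M(r)$, so that
\begin{equation}\label{eq:cj}
v(c_j)+jr\ge\theta\quad\text{for all }j.
\end{equation}
Let $\mathfrak a\subseteq\cO_C$ be the ideal $\{v\ge\min(\theta/2,1)\}$. Note that $\min(\theta/2,1)\asymp\theta$ and that $\cO_C/\mathfrak a$ is an $\Fq$-algebra.

Lift the group law of $\Sigma$ to a power series over $\ob$. Its difference with the group law of $\Sigma_z$, computed in $\Sigma_z$, is a series $\Delta$ whose coefficients have valuation $\ge r$. By (\ref{eq:cj}) we have $g(\Delta)\equiv0$ modulo $\mathfrak a$. As $g$ is an endomorphism of $\Sigma_z$, it follows that $g \bmod\mathfrak a$ is a homomorphism from $\Sigma$ to $\Sigma_z$.

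Let $Q\ge1$ be the largest power of $q$ such that $Qr\le\theta/2$, and put $\nu:=Qr\asymp\theta$. By (\ref{eq:cj}) we have $c_j\in\mathfrak a$ for $j\le Q$. In characteristic $p$, a homomorphism of one-dimensional formal groups with no linear term factors through Frobenius. Iterating, we get $g(X)\equiv f(X^Q)$ modulo $\mathfrak a$. Since $\Sigma$ is defined over $\Fq$, the series $f$ is again a homomorphism from $\Sigma$ to $\Sigma_z$ over $\cO_C/\mathfrak a$.

Let $w\in\wt\Sigma$. We have $\pi^{L-M}w=w^r$, and by (\ref{eq:econg}) the points $e(w^r)$ and $(w^r)^\sharp$ of $\Sigma_z$ differ by a point of valuation $\ge r$. Using (\ref{eq:cj}) once more we obtain
\[e(\pi^Lw)=g(e(w^r))\equiv g\big((w^r)^\sharp\big)\equiv f\big((w^\nu)^\sharp\big)\mod\mathfrak a.\]
We now pass to $\cO_{C(L)}/\varpi$ coefficient by coefficient, with $v(\varpi)$ small enough. This commutes with the evaluation of $f$ at $(w^\nu)^\sharp$ as soon as $v(w)$ has a fixed positive lower bound, which is the case for $w$ in $p^{-m}W_0$.
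\end{proof}

\subsection{A lower bound for the rank}\label{sec:rank}

We combine Proposition \ref{hom} with the rigidity statement of Appendix \ref{app:FF}.

\begin{prop}\label{key}
Let $w_1,\dots,w_b$ be sequences in $\pi^LW_0$ such that the limits $\ov{\pi^{-L}w_j}$ are linearly independent in $\ov W/V_L$. Let $E\subseteq C(L)$ be a complete algebraically closed subfield which contains the coefficients of $\Sigma_L$ and the classes of $e(w_1),\dots,e(w_b)$. Then $\rk E\ge b$.
\end{prop}
\begin{proof}
We can assume $b\ge1$. Write $w_j':=\ov{\pi^{-L}w_j}\in\ov W$.

\textbf{Step 1.} For fixed $m\ge0$ let $\eta_{j,m}\in C(L)$ be the class of $e(p^{-m}w_j)$. It lies in the maximal ideal by Lemma \ref{scales}(i),(ii). It is a zero of $[p^m]_{\Sigma_L}(X)-\eta_{j,0}$, a series over $\cO_E$ of finite Weierstrass degree, so $\eta_{j,m}\in E$.

Since $w_1'\notin V_L$, it has a nonzero coordinate on some $\ov\sigma_a$ for which either $a>h$ or $\lambda_a\ll L$ fails. By (\ref{eq:T}) this implies $\ell_T(p^{-m}w_1)\sim L$ for $m$ large, and then $\eta_{1,m}\ne0$ by Lemma \ref{scales}(ii). In particular the valuation of $E$ is non-trivial. Moreover $v(\eta_{1,m})\to0$ as $m\to\infty$, because $v([p](\eta))\ge\min(2v(\eta),v(\eta)+v(p))$.

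\textbf{Step 2.} Put $N:=h[K:\Qp]$ and $N':=h_L[K:\Qp]$, and let $\Sigma'$ be a one-dimensional formal group of height $N'$ over $\mathbb F_p$. Take $\varpi$ in the maximal ideal of $\cO_E$, of so small valuation that Proposition \ref{hom} applies and that $\varpi$ divides the coefficients of $[p]_{\Sigma_L}$ of degree $<p^{N'}$ (Lemma \ref{height}). Then $\Sigma_L$ has exact height $N'$ over $\cO_E/\varpi$. This ring is strictly henselian, so by Lazard's theorem (\cite{Laz}, \cite[\S~5]{Goe}) there is an isomorphism $\Sigma_L\cong\Sigma'$ \emph{over $\cO_E/\varpi$}. We compose it with the homomorphism $f$ of Proposition \ref{hom} and pass to universal covers. Identifying the tilt of $C(L)$ with $\wh C^\flat$ as in that proposition, we get a $\Qp$-linear map
\[\epsilon:\wt\Sigma(\cO_{\wh C^\flat})\longrightarrow\wt\Sigma'(\cO_{\wh C^\flat}).\]
By (\ref{eq:hom}) and Step 1 we have $\epsilon(w_1')\ne0$, and $\epsilon(w_j')\in\wt\Sigma'(\cO_{E^\flat})$ for all $j$. If $\lambda_a\ll L$, then $p^{-m}\pi^L\ok\sigma_a\subseteq T$ for every fixed $m$. So (\ref{eq:hom}) also shows that $\epsilon$ kills $V_L$, which has dimension $N-N'$ over $\Qp$.

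\textbf{Step 3.} As for $\wt\Sigma$, we view the elements of $\wt\Sigma'(\cO_{\wh C^\flat})$ as elements of $\m_{\wh C^\flat}$. Let
\[H:=\gen{V_L,\epsilon(w_1'),\dots,\epsilon(w_b')}\subseteq\wh C^\flat.\]
By Lemma \ref{FF} we have $w_j'\in H$ for all $j$, hence $\rk H\ge\dim_KV_L+b$ by Lemma \ref{basic}(i). On the other hand $H$ is generated by a $K$-basis of $V_L$ and by elements of $E^\flat$, hence $\rk H\le\dim_KV_L+\rk E$.
\end{proof}

\section{The non-vanishing of the power series}\label{sec:proof}

We prove Theorem \ref{nonvanishing}, and then Theorem \ref{main}. We keep the notation of \S~\ref{sec:scale}. Until the end of \S~\ref{sec:last} we assume that $\Phi(z)=0$ for a fixed nonzero $\Phi\in\mathcal A(\un u,\un P)$ and we look for a contradiction.

\subsection{Sorting the variables}\label{sec:sort}

We make a fixed change of the coordinates $P_j$ after which Proposition \ref{key} can be applied at every scale.

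\begin{lem}\label{change}
Let $\gamma\in \mathrm M_{n-h}(\ok)$ be fixed with $\det\gamma\neq0$, and let $z':=(\un u,\gamma\un P)$, where $\gamma$ acts through the $\ok$-module structure of $\Sigma_z$. Then $W_{z'}=W$, $T_{z'}=T$, and $\Phi'(z')=0$ for some fixed nonzero $\Phi'\in\mathcal A(\un u,\un P)$.
\end{lem}
\begin{proof}
The first two assertions are clear. The matrix $\gamma$ defines an isogeny of the $(n-h)$-th power of the universal formal module. So the corresponding endomorphism $\gamma^*$ of $R$, and hence of the domain $\mathcal A(\un u,\un P)$, is finite free. Let $\Phi'$ be the norm of $\Phi$. It is nonzero, and $\Phi$ divides $\gamma^*\Phi'$.
\end{proof}

\begin{lem}\label{reduced}
After a change as in Lemma \ref{change}, there are lifts $t_1,\dots,t_{n-h}\in W$ of $P_1,\dots,P_{n-h}$ with the following properties.
\begin{enumerate}
\item For $a\le h$, the coordinate of $t_j$ on $\sigma_a$ either is zero or has valuation $\ll\lambda_a$. In particular $\ell_T(t_j)=\ell(t_j)$.
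\item For every $L$, the limits $\ov{\pi^{-L}t_j}$ for the $j$ such that $\ell(t_j)\sim L$ are linearly independent, and they lie in the span of the $\ov\sigma_a$ such that $a>h$ or $L\ll\lambda_a$.
\end{enumerate}
Both properties persist if all the $t_j$ are multiplied by a fixed power of $\pi$.
\end{lem}
\begin{proof}
Let $K^*$ be the field of sequences in $K$ modulo equality for almost all $i$. For $a\le h$ let $I_a\subseteq K^*$ be the $K$-subspace of the $c$ such that $v(c)-\lambda_a$ is bounded below, and let $I_a:=0$ for $a>h$. Taking coordinates in the basis $(\sigma_a)$, a sequence in $W$ has an image in the $K$-vector space $\bigoplus_aK^*/I_a$. A nonzero element of $K^*/I_a$ has a well-defined valuation, which is a sequence of integers, and this sequence is $\ll\lambda_a$ if $a\le h$. The level of a nonzero element of $\bigoplus_aK^*/I_a$ is defined as the least valuation of its nonzero coordinates. Its class for $\sim$ is invariant under $K^\times$, and these classes define a filtration by $K$-subspaces.

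Start with arbitrary lifts $t_j$. Together with $\sigma_1,\dots,\sigma_h$ they form a basis of $W$, so their images span a $K$-subspace of dimension $n-h$. We choose a basis of this subspace which is adapted to the (finite) induced filtration. This basis is obtained from the $t_j$ by a fixed matrix $\gamma\in\GL_{n-h}(K)$. Multiplying $\gamma$ by a fixed power of $\pi$, we can assume that it is integral, and that every coordinate of a new $t_j$ which lies in $I_a$, with $a\le h$, lies in $\pi^{\lambda_a}\ok$. We remove these coordinates by subtracting elements of $T$. This gives (i), which implies the second assertion of (ii). A non-trivial relation between the limits in (ii) would give a fixed combination of the corresponding $t_j$ which lies in a strictly smaller step of the filtration. This is impossible for an adapted basis.
\end{proof}

Call an index $j$ \emph{coarse} if $\ell(t_j)\ll\lambda$ and \emph{fine} otherwise. Consider the sequences $\lambda_a$ for $a\le h$ and $\ell(t_j)$ for $j$ coarse. In each of their classes for $\sim$ we choose the smallest one, and we obtain
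\[L_1\ll L_2\ll\dots\ll L_r\sim\lambda.\]
Write $\theta_s:=\theta(L_s)$ and $h_s:=h_{L_s}$. Then $h=h_1\ge\dots\ge h_r\ge1$, and by Lemma \ref{scales} we have $\theta_s=o(\theta_{s+1})$ and $\theta_r\asymp1$. For $s<r$ we define a set of variables
\[\un X_s:=\{u_j:h_{s+1}\le j<h_s\}\cup\{P_j:\ell(t_j)\sim L_s\}.\]
The variables which belong to none of these sets are $u_1,\dots,u_{h_r-1}$ and the $P_j$ with $j$ fine.

\begin{lem}\label{blocks}
Let $s<r$. In $\cO_{C(L_s)}$ the variables of $\un X_s$ have values in the maximal ideal, while $\pi$ and the variables outside $\un X_1\cup\dots\cup\un X_s$ have value $0$.
\end{lem}
\begin{proof}
For $\pi$ and the $u_j$, apply Lemma \ref{height} to $L_s$ and to $L_{s+1}$. For the $P_j$, we have $v(P_j)\asymp\theta(\ell(t_j))$ by Lemma \ref{scales}(ii) and Lemma \ref{reduced}(i).
\end{proof}

\subsection{The scales of characteristic \texorpdfstring{$p$}{p}}\label{sec:charp}

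We prove that the variables of $\un X_1,\dots,\un X_{r-1}$ satisfy no relation, even modulo a fixed positive power of $\pi$.

\begin{prop}\label{charp}
Let $0\le s<r$ and let $\Psi\in\ob(A)\bbra{\un X_1,\dots,\un X_s}$ be fixed and not divisible by $\pi$. Then the class of $\Psi(z)$ is a unit of $\cO_{C(L_{s+1})}$.
\end{prop}
\begin{proof}
For $s=0$ this follows from the definition of a coefficient ring. Let $s\ge1$. As $\theta_s=o(\theta_{s+1})$, it is enough to prove that $\Psi(z)$ is nonzero in $C(L_s)$.

By induction, evaluation at $z$ embeds the fraction field of $A\bbra{\un X_1,\dots,\un X_{s-1}}$ as a trivially valued subfield $M$ of $C(L_s)$. The class of $\Psi(z)$ is the value of a nonzero element of $M\bbra{\un X_s}$. Let $E\subseteq C(L_s)$ be the complete algebraically closed subfield generated by $M$ and by the values of the variables of $\un X_s$. By Lemma \ref{abhyankar}, it is enough to prove $\rk E\ge|\un X_s|$.

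The coefficients of the universal formal module are fixed elements of $\ob\bbra{\un u}$, so by Lemma \ref{blocks} the coefficients of $\Sigma_{L_s}$ lie in $E$. Consider the vectors
\[\pi^{\lambda_a}\sigma_a\ \ \text{for }\lambda_a\sim L_s,\qquad t_j\ \ \text{for }\ell(t_j)\sim L_s.\]
They lie in $\pi^{L_s}W_0$, and there are $|\un X_s|$ of them, since $h_s-h_{s+1}$ is the number of $a$ with $\lambda_a\sim L_s$. Their images under $e$ are $0$ or variables of $\un X_s$. After division by $\pi^{L_s}$, their limits are linearly independent modulo $V_{L_s}$ by Lemma \ref{reduced}(ii). Proposition \ref{key} now gives $\rk E\ge|\un X_s|$.
\end{proof}

\subsection{The last scale}\label{sec:last}

We finish the proof of Theorem \ref{nonvanishing}. The fine $P_j$ may tend to $0$ in $C$, so we first replace them by other variables.

By Lemma \ref{scales}(iv) there is a fixed $c\ge0$ such that $v(e(w))\ge v(p)+1$ for all $w\in\pi^{\lambda+c}W_0$. Applying Lemma \ref{change} with a scalar matrix, we can assume that $t_j\in\pi^{\lambda+c}W_0$ for all fine $j$. (This does not change the classes of the $L_s$ or the sets $\un X_s$.) We number the fine indices $1,\dots,m$. Let $w_1,\dots,w_m$ be an $\ok$-basis of
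\[(Kt_1\oplus\dots\oplus Kt_m)\cap\pi^{\lambda+c}W_0.\]
By Lemma \ref{reduced}(i) the fine $t_j$ have no coordinate on $\sigma_1,\dots,\sigma_h$. Hence the limits of the $\pi^{-\lambda-c}w_l$ are linearly independent elements of $\bigoplus_{a>h}K\ov\sigma_a$.

Denote by $\log$ and $\exp$ the logarithm and the exponential of the universal formal module, and recall that $\exp(pY)\in\ob\bbra{\un u}\bbra Y$. We put $Y_l:=p^{-1}\log(e(w_l))$, so that $v(Y_l)\ge1$ and $e(w_l)=\exp(pY_l)$. Writing $t_j=\sum_l\gamma_{jl}w_l$, we get a \emph{sequence} of matrices $\gamma\in \mathrm M_m(\ok)$ with $\det\gamma\ne0$ and
\begin{equation}\label{eq:subst}
P_j=\exp\Big(p\sum_l\gamma_{jl}Y_l\Big)\qquad(1\le j\le m).
\end{equation}
We set $\un X_r:=\{u_1,\dots,u_{h_r-1},Y_1,\dots,Y_m\}$ and $\un X:=\un X_1\cup\dots\cup\un X_r$. We still write $\Psi(z)$ for the value of $\Psi\in\mathcal A(\un X)$ at the above values of the variables.

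\begin{prop}\label{charzero}
Let $\Psi\in\mathcal A(\un X)$ be fixed and nonzero. Then the class of $\Psi(z)$ in $\wh C$ is nonzero.
\end{prop}
\begin{proof}
Recall that $C(L_r)=\wh C$. By (\ref{eq:orth}) and Proposition \ref{charp} for $s=r-1$, the value of a nonzero element of $\mathcal A(\un X_1,\dots,\un X_{r-1})$ is an element of $C^\times$ times a unit of $\cO_{\wh C}$. So this ring embeds into $\cO_{\wh C}$, and the completion $M$ of its fraction field has rank $1$. The class of $\Psi(z)$ is the value of a nonzero element of $\cO_M\bbra{\un X_r}$, and the variables of $\un X_r$ have values in the maximal ideal by Lemma \ref{height}.

Let $E\subseteq \wh C$ be the complete algebraically closed subfield generated by $M$ and by these values. It contains the coefficients of $\Sigma_{L_r}$ and the classes of the $e(w_l)$. We apply Proposition \ref{key} with $L=L_r$ to the $h_r$ vectors $\pi^{\lambda_a}\sigma_a$ such that $\lambda_a\sim\lambda$, together with $w_1,\dots,w_m$. We get
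\[\rk E\ge h_r+m=\rk M+|\un X_r|,\]
and we conclude by Lemma \ref{abhyankar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonvanishing}]
Choose a finitely generated $\ob$-submodule $N$ of $\cO_C$ such that $\Phi\in\ob(A)\bbra{\un u,\un P}\otimes_{\ob}N$. The submodule $\mathcal M:=\ob(A)\bbra{\un X}\otimes_{\ob}N$ of $\mathcal A(\un X)$ is torsion free and $\pi$-adically complete. Let $\ov\gamma\in \mathrm M_m(\ok)$ be the limit of $\gamma$, and let $\un b=(b_{jl})$ be a matrix of indeterminates. Substituting
\[P_j=\exp\Big(p\sum_l(\ov\gamma_{jl}+b_{jl})Y_l\Big)\qquad(1\le j\le m)\]
in $\Phi$, we obtain a fixed element $\Theta\in\mathcal M\bbra{\un b}$.

The sequence $\beta:=\gamma-\ov\gamma$ tends to $0$. The element $\Theta(\beta)\in\mathcal M$ is the result of the substitution (\ref{eq:subst}) in $\Phi$. It is nonzero, because on the terms of lowest degree in $P_1,\dots,P_m$ this substitution is the linear change of variables $p\gamma$, which is invertible over $K$. Its value at $z$ is $\Phi(z)=0$. By Lemma \ref{bautin} there is a sequence $\kappa$ in $K^\times$ such that $\kappa^{-1}\Theta(\beta)$ lies in $\mathcal M$ and converges $\pi$-adically to a fixed nonzero $\Psi\in\mathcal M$. Then $\Psi(z)$ tends to $0$, which contradicts Proposition \ref{charzero}.
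\end{proof}

\subsection{The case of Shimura varieties}\label{sec:shimura}

We deduce Theorem \ref{main} from Theorem \ref{mainlocal}.

\begin{proof}[Proof of Theorem \ref{main}]
A change of level map $\rho:\Sh'\to\Sh$ is finite \'etale and surjective, hence continuous, open and surjective on $C$-points. If $Z'\subseteq\Sh'$ is a closed subvariety then $\HO(Z')=\rho^{-1}(\HO(\rho(Z')))$. So the statement does not depend on the level. We can therefore take a level as in \cite[\S~III.4]{HT} which is maximal at the place $w$ of $F$ defined by $F\hookrightarrow C$ (so $K=F_w$) and sufficiently small away from $p$.

By \cite[Lemma III.4.1]{HT}, $\Sh$ then has a smooth projective model $\cS$ over $\ob$. A direct factor $\cG$ of the $p$-divisible group of the universal abelian scheme, cut out by an idempotent of $B\otimes_FK$, is a versal Barsotti--Tate $\ok$-module of dimension $1$ and height $n$. By properness $\Sh(C)=\cS(\cO_C)$.

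Let $x\in\HO(Z)$. There is a point $z\in Z(C)$ and a $B$-linear isogeny between the abelian varieties attached to $x$ and $z$. It extends to the abelian schemes over $\cO_C$, and induces an $\ok$-linear isogeny $\cG_x\to\cG_z$. Choose $\varpi\in\m_C$ such that $x$ and $z$ are both constant modulo $\varpi$. The scheme of homomorphisms between two abelian varieties over $k$ is \'etale over $k$, so the isogeny is constant modulo $\varpi$ as well. Thus $x\approx z$, and $\HO(Z)$ is contained in the nowhere dense set of Theorem \ref{mainlocal}.
\end{proof}

\begin{rem}\label{rem:limits}\
\begin{enumerate}
\item Properness only serves to ensure that all points have good reduction. For a non-compact unitary Shimura variety which has a smooth model carrying a versal $\cG$ as above, the same proof shows that $\HO(Z)$ is nowhere dense in the locus of good reduction.
\item We use in an essential way that $\cG$ has dimension $1$: it is what allows us to describe all the scales by the single function $\theta$ in \S~\ref{sec:val}. Our argument does not settle Question \ref{ques} for the Siegel modular varieties of genus $\ge2$.
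\end{enumerate}
\end{rem}

\appendix

\section{Quotients of \texorpdfstring{$\cO(1/N)$}{O(1/N)}}\label{app:FF}

We prove the rigidity statement used in \S~\ref{sec:rank}.

Let $H$ be a complete algebraically closed field of characteristic $p$ with a non-trivial valuation, and let $X_H$ be the Fargues--Fontaine curve attached to $H$ and $\Qp$. We use the following results of \cite[\S~8.2]{FF}. Every vector bundle on $X_H$ is a direct sum of the stable bundles $\cO(\mu)$, $\mu\in\Q$. We have $H^0(X_H,\cO)=\Qp$ and $H^1(X_H,\cO)=0$, and the division algebra $\End(\cO(\mu))$ does not depend on $H$.

Let $\Gamma$ be a one-dimensional formal group of height $N$ over a finite subfield of $H$, and let $\varpi\in\cO_H$ be a pseudo-uniformizer. By Dieudonn\'e theory (\cite[\S~4.1, \S~5.1]{SW}, \cite[Ch.~4]{FF}) we have
\[\wt\Gamma(\cO_H)=\wt\Gamma(\cO_H/\varpi)=H^0(X_H,\cO(1/N)),\]
functorially in $H$. Moreover a homomorphism between two such groups over $\cO_H/\varpi$ acts on universal covers through a map of vector bundles.

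\begin{lem1}\label{FF}
Let $H\subseteq H'$ be two fields as above. Let $\Gamma$, $\Gamma'$ be as above, of heights $N\ge N'$, and let $\epsilon:\wt\Gamma(\cO_{H'})\to\wt\Gamma'(\cO_{H'})$ be a nonzero map induced by a homomorphism over $\cO_{H'}/\varpi$. Assume that $\epsilon$ kills a $\Qp$-subspace $V\subseteq\wt\Gamma(\cO_H)$ of dimension $N-N'$. Then
\[\epsilon^{-1}\big(\wt\Gamma'(\cO_H)\big)=\wt\Gamma(\cO_H).\]
\end{lem1}
\begin{proof}
Let $\mathcal I$ be the image of $V\otimes\cO\to\cO(1/N)$ on $X_H$, and $\mathcal J$ its saturation. Both have rank $<N$. By stability, a nonzero subsheaf of $\cO(1/N)$ of rank $<N$ has slope $<1/N$, hence degree $\le0$. As $\mathcal I$ is a quotient of a trivial bundle, we have $\deg\mathcal I\ge0$. So $\mathcal I=\mathcal J$ is semistable of degree $0$, hence trivial. Its space of sections contains $V$, so that $V\otimes\cO\cong\mathcal I$.

The quotient of $\cO(1/N)$ by $\mathcal I$ is a vector bundle of rank $N'$ and degree $1$ whose slopes are positive. By the classification it is $\cO(1/N')$, and we get an exact sequence on $X_H$
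\[0\longrightarrow V\otimes\cO\longrightarrow\cO(1/N)\xrightarrow{\ \alpha\ }\cO(1/N')\longrightarrow0.\]
On $X_{H'}$, the map of bundles which induces $\epsilon$ kills $V\otimes\cO$. So it is the composition of $\alpha$ with a nonzero endomorphism of $\cO(1/N')$. This endomorphism is invertible and defined on $X_H$, so we can assume that $\epsilon$ is induced by $\alpha$. Then $\ker\epsilon=V$, and $\epsilon$ maps $\wt\Gamma(\cO_H)$ onto $\wt\Gamma'(\cO_H)$ since $H^1(X_H,\cO)=0$.
\end{proof}

\section{Two lemmas on power series}\label{app:series}

We record two elementary facts used in \S~\ref{sec:proof}. The first is the standard analytic form of Abhyankar's inequality.

\begin{lem1}\label{abhyankar}
Let $M\subseteq E$ be complete real valued fields with $\rk M$ finite and $E$ algebraically closed (the valuation of $M$ may be trivial). Let $x_1,\dots,x_b$ lie in the maximal ideal of $\cO_E$, and assume $\rk M(x_1,\dots,x_b)\ge\rk M+b$. Then $\Psi(x_1,\dots,x_b)\ne0$ for every nonzero $\Psi\in\cO_M\bbra{X_1,\dots,X_b}$.
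\end{lem1}
\begin{proof}
We can assume that $b\ge1$ and that $M$ is algebraically closed. If the valuation of $M$ is non-trivial, we rescale the variables so that $\Psi$ lies in the Tate algebra over $M$, with the $x_j$ still in the maximal ideal. Otherwise we work in $M\bbra{X_1,\dots,X_b}$. In both cases, after a substitution of the form $X_j\mapsto X_j+X_b^{e_j}$ for $j<b$, Weierstrass preparation writes $\Psi$ as a unit times a monic polynomial in $X_b$. If $\Psi$ vanished at our point, its last coordinate would be algebraic over the completion of the field generated over $M$ by the others. The rank would then be at most $\rk M+b-1$.
\end{proof}

The second rests on the finite generation of the ideal of coefficients of an analytic family, an idea which goes back to Bautin \cite{Bau}.

\begin{lem1}\label{bautin}
Let $\mathcal M$ be a torsion free $\pi$-adically complete $\ok$-module and let $\Theta\in\mathcal M\bbra{b_1,\dots,b_d}$ be fixed. Let $\beta$ be a sequence in $(\pi\ok)^d$ which tends to $0$, with $\Theta(\beta)\ne0$. Then there is a sequence $\kappa$ in $K^\times$ such that $\kappa^{-1}\Theta(\beta)$ lies in $\mathcal M$ and converges to a nonzero element of $\mathcal M$.
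\end{lem1}
\begin{proof}
Lifting a basis of $\mathcal M/\pi$, we identify $\mathcal M$ with the completion of a free module with basis $(m_\alpha)$. Then $\Theta=\sum_\alpha g_\alpha m_\alpha$, where the $g_\alpha$ lie in the noetherian local ring $\ok\bbra{\un b}$ and tend to $0$ for the topology of its maximal ideal. The ideal generated by all the $g_\alpha$ is generated by finitely many of them, say $g_{\alpha_1},\dots,g_{\alpha_t}$. By the Artin--Rees lemma we can write $g_\alpha=\sum_jf_{j,\alpha}g_{\alpha_j}$, where for each $j$ the family $(f_{j,\alpha})_\alpha$ tends to $0$. Hence
\[\Theta=\sum_{j=1}^tg_{\alpha_j}\Theta_j\quad\text{with}\quad\Theta_j:=\sum_\alpha f_{j,\alpha}m_\alpha\in\mathcal M\bbra{\un b}.\]
There is a fixed index, say $j=1$, such that $\kappa:=g_{\alpha_1}(\beta)$ has the least valuation among the $g_{\alpha_j}(\beta)$. We have $\kappa\ne0$ since $\Theta(\beta)\ne0$. The sequences $\kappa^{-1}g_{\alpha_j}(\beta)$ converge in the compact ring $\ok$, and $\Theta_j(\beta)$ converges to $\Theta_j(0)$. So $\kappa^{-1}\Theta(\beta)$ converges in $\mathcal M$, and the coordinate of its limit on $m_{\alpha_1}$ is $1$.
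\end{proof}

\end{document}
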